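\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\Mes}{{\mathcal M}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ch}{{\mathfrak h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\BV}{BV}

\begin{document}
\begin{center}
{\bf\Large Vector measure regularity of Banach--Lie groups\\[2mm]
via the Inverse Function Theorem}
\end{center}
\begin{center}
Claude\\
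Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Gl\"ockner, Schmeding and Suri proved that a Banach--Lie group $G$ has a
smooth evolution map from a space of non-atomic vector measures to the Lie
group $\BV([0,1],G)$. We give a short proof which needs no existence or
uniqueness theory for differential equations. The logarithmic derivative is
inverted near the constant path, and its product rule yields uniqueness,
global existence and global smoothness. The construction of the manifold
structure is included. The argument also covers measures without a
Radon--Nikodym density.
\end{abstract}

\section{Introduction and statement of main results}
Let $G$ be a Banach--Lie group with neutral element~$e$ and Lie algebra
$\cg=T_eG$, and let $I:=[0,1]$. Every continuous curve $I\to\cg$ is the
logarithmic derivative of a unique path in~$G$ starting at~$e$, and the path
is a smooth function of the curve (see \cite[Theorem~6.3.4]{GaN}). The same
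is true for integrable curves \cite[Theorem~C]{Mea}. Gl\"ockner, Schmeding
and Suri~\cite{GSS} went further and replaced curves with vector measures.
The purpose of this article is to simplify the proof of their theorem.\\[2.3mm]
{\bf Vector measure regularity.}
Write $\Mes(I,\cg)$ for the Banach space of non-atomic $\cg$-valued Borel
measures on~$I$ which have a Bochner integrable density with respect to some
finite positive measure (it is called $\Mes_{\rm RN,na}(I,\cg)$
in~\cite{GSS}). A path in~$G$ is a $\BV$-function if it is continuous and its
increments in local charts are given by measures of this kind. These paths
form a Banach manifold $\BV(I,G)$.

Let $R_g(x):=xg$ and $f(v,g):=T_eR_g(v)$ for $g,x\in G$ and $v\in\cg$. For a
chart $\phi$ of~$G$ with domain $U_\phi$ and $g\in U_\phi$, put
$D\phi(g):=d\phi\circ T_eR_g$. Given $\mu\in\Mes(I,\cg)$, a path
$\eta\in\BV(I,G)$ is a \emph{$\BV$-solution} of
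\begin{equation}\label{ivp}
\dot\eta=f_*(\mu,\eta),\qquad \eta(0)=e
\end{equation}
in the sense of \cite[\S9]{GSS} if $\eta(0)=e$ and the identity of measures
\begin{equation}\label{local}
(\phi\circ\eta)'=(D\phi\circ\eta)\,\mu\quad\mbox{on $K$}
\end{equation}
holds for all charts~$\phi$ and all non-degenerate compact intervals
$K\sub I$ with $\eta(K)\sub U_\phi$. The notation is explained in
Section~\ref{sec-prel}. We prove \cite[Theorem~1.3]{GSS}:

\begin{thm}\label{main}
Let $G$ be a Banach--Lie group. For every $\mu\in\Mes(I,\cg)$, there is
exactly one $\BV$-solution $\Evol(\mu)$ of {\rm(\ref{ivp})}. The resulting
map $\Evol\colon\Mes(I,\cg)\to\BV(I,G)$ is smooth.
\end{thm}

\noindent
We also recover the diffeomorphism $\BV(I,G)\cong\Mes(I,\cg)\times G$
of~\cite{GSS} (Corollary~\ref{diffeo}), and we find that the measures need
not be assumed to have densities (Remark~\ref{no-density}).\\[2.3mm]
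{\bf The method.}
The proof in~\cite{GSS} rests on a theory of differential equations driven by
measures. It comprises Lipschitz estimates, local uniqueness, local
existence, parameter dependence of fixed points, and the transfer of these
results to manifolds. Smoothness of $\Evol$ is then checked on small
intervals, by embedding $\BV(I,G)$ into a product of manifolds of paths.
Logarithmic derivatives appear only afterwards.

We start with the logarithmic derivative. Equation~(\ref{local}) can be
solved for~$\mu$, so each $\BV$-path $\eta$ determines a measure
$\delta\eta$, and
\begin{equation}\label{product}
\delta(\eta\zeta)=\delta\eta+\Ad(\eta)\,\delta\zeta .
\end{equation}
The Inverse Function Theorem provides a smooth evolution map near $\mu=0$.
The rest is algebra: uniqueness, existence for large~$\mu$ and smoothness
at large~$\mu$ each follow from~(\ref{product}) in a few lines. None of the
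tools listed above is required, and no known regularity property of~$G$ is
used.\\[2.3mm]
{\bf Related work.}
The theorem, the function spaces and the charts on $\BV(I,G)$ are taken
from~\cite{GSS}, but we use no result of that article. The devices we combine
have precedents for curves in place of measures. Robbin~\cite{Rob} obtained
solutions of ordinary differential equations, with their parameter
dependence, from the Implicit Function Theorem. The rule~(\ref{product}) is
classical for smooth paths \cite[5.1]{KaM}. The derivative of~$\delta$ at the
constant path is computed for $C^k$-paths in \cite[Lemma~2.4]{Sem}.
Translations in the path group are used in \cite{Sem,Mea} to spread
properties of $\Evol$ from~$0$ to other points, and reduction to small data by
subdivision occurs in \cite{Mea,GSS}. Chain rules for vector-valued
$\BV$-functions were established by Moreau and Valadier~\cite{MaV}; we prove
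the continuous case directly.\\[2.3mm]
{\bf Structure of the article.}
Section~\ref{sec-prel} treats measures and vector-valued $\BV$-functions.
Section~\ref{sec-mfd} constructs the manifold structure to which
Theorem~\ref{main} refers, and thereby reproves
\cite[Theorems~1.1 and~1.2]{GSS}. Readers who take this structure as given
need only \ref{bv-mfd} and the charts~(\ref{group-chart}) from it. Logarithmic
derivatives are introduced in Section~\ref{sec-log}, and the theorem is proved
in Section~\ref{sec-proof}.

\section{Preliminaries and notation}\label{sec-prel}
Throughout, $E$ and $F$ are real Banach spaces, $\cL(E,F)$ carries the
operator norm, and $K=[a,b]\sub I$ with $a<b$. A \emph{subdivision} of~$K$ is
a family of intervals $K_j=[t_{j-1},t_j]$ with $a=t_0<\cdots<t_n=b$.

\subsection*{Calculus in Banach spaces}
Smoothness is meant in the Fr\'echet sense. On Banach spaces, this agrees with
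smoothness in Bastiani's sense, as used in~\cite{GSS}. Each manifold is
smooth, Hausdorff and modeled on a Banach space. We use the Inverse Function
Theorem in its usual form \cite[Chapter~I, \S5]{Lang}: a smooth map between
open subsets of Banach spaces whose derivative at~$x$ is invertible restricts
to a $C^\infty$-diffeomorphism between open neighborhoods of~$x$ and of its
image. We also recall the following standard fact.

\begin{numba}\label{omega}
\emph{If $U\sub E$ is open and $\psi\colon U\to F$ is smooth, then $C(K,U)$
is open in $C(K,E)$ and the map $C(K,U)\to C(K,F)$, $\xi\mapsto\psi\circ\xi$
is smooth.}

Indeed, let $\xi\in C(K,U)$ and $\ve>0$. By compactness of $\xi(K)$, there is
$r>0$ such that
\begin{equation}\label{unif}
y\in U\;\mbox{ and }\;\|\psi'(y)-\psi'(x)\|\leq\ve
\quad\mbox{whenever $x\in\xi(K)$ and $\|y-x\|<r$.}
\end{equation}
By the mean value inequality, the map is therefore differentiable at~$\xi$,
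with derivative $\zeta\mapsto(\psi'\circ\xi)\zeta$. This operator is a
continuous linear function of $\psi'\circ\xi$. As $\psi'$ is again smooth,
the assertion follows by induction.
\end{numba}

\subsection*{Vector measures}
See \cite{Din} for the elementary facts on vector measures used here.

\begin{numba}\label{measures}
The $E$-valued Borel measures $\mu$ on~$K$ whose variation $|\mu|$ is finite
form a Banach space with norm $\|\mu\|:=|\mu|(K)$. Let $\Mes(K,E)$ consist of
those $\mu$ for which
\begin{itemize}
\item[(i)] $\mu(\{t\})=0$ for all $t\in K$, and
\item[(ii)] $\mu=\rho\,{\rm d}\nu$ for a finite positive measure $\nu$ and
some $\rho\in L^1(\nu,E)$.
\end{itemize}
Condition~(i) says that $\mu$ is non-atomic, since repeated bisection
shrinks an atom to a point of the same measure. It implies that
$t\mapsto|\mu|([a,t])$ is continuous.

Each of the two conditions defines a closed vector subspace, so $\Mes(K,E)$
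is a Banach space. For~(ii), note that countably many measures $\nu_n$ are
always absolutely continuous with respect to a single finite measure~$\nu$,
and that $\rho\mapsto\rho\,{\rm d}\nu$ is isometric on $L^1(\nu,E)$.
By~(i), restriction identifies $\Mes(K,E)$ with $\prod_j\Mes(K_j,E)$ for each
subdivision of~$K$.
\end{numba}

\begin{numba}\label{multiply}
Let $\mu\in\Mes(K,E)$. If $A=\sum_i1_{S_i}A_i\colon K\to\cL(E,F)$ is a Borel
function with finitely many values, define a measure $A\mu$ by
$(A\mu)(S):=\sum_iA_i\,\mu(S\cap S_i)$. Then
\begin{equation}\label{rules}
|A\mu|(S)\leq\sup_{t\in S}\|A(t)\|\;|\mu|(S)\qquad\mbox{and}\qquad
B(A\mu)=(BA)\mu
\end{equation}
for Borel sets~$S$ and composable functions $A$, $B$ of this type. The
definition and (\ref{rules}) extend to continuous $A$ and~$B$ by uniform
approximation. Since $A(\rho\,{\rm d}\nu)=(A\rho)\,{\rm d}\nu$, we obtain a
continuous bilinear map
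\[
C(K,\cL(E,F))\times\Mes(K,E)\to\Mes(K,F),\quad(A,\mu)\mapsto A\mu .
\]
It commutes with restriction to subintervals. (In \cite{GSS}, the measure
$A\mu$ is written $A\odot_\ve\mu$.)
\end{numba}

\subsection*{{\boldmath$\BV$}-functions with values in a Banach space}
\begin{numba}\label{bv}
Let $\BV(K,E)$ be the space of functions of the form
$\xi(t)=\xi(a)+\mu([a,t])$ with $\mu\in\Mes(K,E)$. Such a function is
continuous and determines the measure $\xi':=\mu$. The linear bijection
\[
\BV(K,E)\to E\times\Mes(K,E),\quad\xi\mapsto(\xi(a),\xi')
\]
makes $\BV(K,E)$ a Banach space, with norm
$\|\xi\|:=\|\xi(a)\|+\|\xi'\|\geq\|\xi\|_\infty$. Hence the set $\BV(K,U)$ of
functions with values in an open set $U\sub E$ is open. Given a subdivision,
a function $\xi$ on~$K$ is $\BV$ if and only if all $\xi|_{K_j}$ are, and
$\sum_j\|\xi|_{K_j}\|$ is an equivalent norm.
\end{numba}

\begin{la}\label{chain}
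Let $U\sub E$ be open and $\psi\colon U\to F$ be smooth. Then
$\xi\mapsto\psi\circ\xi$ is a smooth map from $\BV(K,U)$ to $\BV(K,F)$, and
\begin{equation}\label{chain-eq}
(\psi\circ\xi)'=(\psi'\circ\xi)\,\xi'.
\end{equation}
\end{la}
\begin{proof}
Put $\mu:=(\psi'\circ\xi)\xi'$. Given $\ve>0$, choose $r$ as in~(\ref{unif}).
Let $s<t$ be so close that $\xi([s,t])$ lies in the open $r$-ball
around~$\xi(s)$. By the mean value inequality and~(\ref{rules}), both
$\psi(\xi(t))-\psi(\xi(s))$ and $\mu([s,t])$ differ from
$\psi'(\xi(s))(\xi(t)-\xi(s))$ by at most $\ve\,|\xi'|([s,t])$. For arbitrary
$t\in\,]a,b]$, summation over a fine subdivision of $[a,t]$ now gives
\[
\|\psi(\xi(t))-\psi(\xi(a))-\mu([a,t])\|\leq2\ve\|\xi'\|.
\]
As $\ve$ was arbitrary, $\psi\circ\xi$ is $\BV$ and (\ref{chain-eq}) holds.
Finally, $\psi(\xi(a))$ is smooth in~$\xi$, and so is $(\psi'\circ\xi)\xi'$,
by \ref{omega} and~\ref{multiply}.
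\end{proof}

\section{Manifolds and Lie groups of {\boldmath$\BV$}-paths}\label{sec-mfd}
We recall the canonical charts of \cite[\S\S6--7]{GSS} and deduce their
compatibility from Lemma~\ref{chain}. Let $M$ be a manifold modeled on~$E$,
with tangent bundle $\pi\colon TM\to M$.

\begin{numba}\label{bv-mfd}
Let $\eta\colon I\to M$ be continuous. Call a pair $(K,\phi)$
\emph{adapted} to~$\eta$ if $\phi$ is a chart with $\eta(K)\sub U_\phi$. By
definition, $\eta\in\BV(I,M)$ if there are adapted pairs $(K_j,\phi_j)$ such
that the $K_j$ subdivide~$I$ and each $\phi_j\circ\eta|_{K_j}$ is $\BV$. Then
$\chi\circ\eta|_K$ is $\BV$ for every smooth map $\chi$ from an open
neighborhood of $\eta(K)$ to a Banach space: apply Lemma~\ref{chain} to
$\chi\circ\phi_j^{-1}$ on the non-degenerate intervals $K\cap K_j$.
Consequently, smooth maps take $\BV$-paths to $\BV$-paths, and a path in a
product is $\BV$ if and only if its components are.
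\end{numba}

\begin{numba}\label{model}
For $\eta\in\BV(I,M)$, let
$\Gamma_\eta:=\{\tau\in\BV(I,TM)\colon\pi\circ\tau=\eta\}$. Choose
$(K_j,\phi_j)$ as before and vector bundle trivializations
$(\pi,\lambda_j)\colon TU_{\phi_j}\to U_{\phi_j}\times E$. The map
$\tau\mapsto(\lambda_j\circ\tau|_{K_j})_j$ identifies $\Gamma_\eta$ with the
set of tuples in $\prod_j\BV(K_j,E)$ whose adjacent entries describe the same
tangent vector at each division point. This is a closed vector subspace, so
$\Gamma_\eta$ becomes a Banach space under the pointwise operations.
By~\ref{bv}, refining the subdivision does not change its topology.
\end{numba}

\begin{numba}\label{charts}
A \emph{local addition} is a smooth map $\Sigma\colon U\to M$ on an open
neighborhood $U\sub TM$ of the zero section such that $\Sigma(0_p)=p$ for all
$p\in M$ and $\theta:=(\pi,\Sigma)$ is a diffeomorphism onto an open set
$U'\sub M\times M$. For $\eta\in\BV(I,M)$, the formula
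\[
\Phi_\eta(\tau):=\Sigma\circ\tau
\]
defines a bijection from $\{\tau\in\Gamma_\eta\colon\tau(I)\sub U\}$ onto the
set of $\zeta\in\BV(I,M)$ with $(\eta,\zeta)(I)\sub U'$, and
$\Phi_\eta(0)=\eta$. The inverses
$\Phi_\eta^{-1}\colon\zeta\mapsto\theta^{-1}\circ(\eta,\zeta)$ are the
\emph{canonical charts}.
\end{numba}

\begin{prop}\label{manifold}
If $M$ has a local addition, then the canonical charts make $\BV(I,M)$ a
Banach manifold, whose structure is independent of all choices. If
$\psi\colon M\to N$ is a smooth map between manifolds with local additions,
then $\psi_*\colon\BV(I,M)\to\BV(I,N)$, $\eta\mapsto\psi\circ\eta$ is smooth.
\end{prop}
\begin{proof}
Let $N$ be modeled on~$F$, and let $\eta\in\BV(I,M)$, $\zeta\in\BV(I,N)$. We
claim that $\Phi_\zeta^{-1}\circ\psi_*\circ\Phi_\eta$ has open domain and is
smooth, for any choices in \ref{model} and~\ref{charts}. This map is
$\tau\mapsto h\circ(\zeta,\tau)$, where
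\[
h(q,v):=\theta_N^{-1}\big(q,\psi(\Sigma_M(v))\big)\in T_qN
\]
is defined and smooth on an open subset of $N\times TM$. We may use the same
subdivision for $\eta$ and~$\zeta$. Let $\wt\phi_j$, $\wt\lambda_j$ be the data
chosen for~$\zeta$. In the coordinates
$(\wt\phi_j(q),\phi_j(\pi(v)),\lambda_j(v))$, the map $\wt\lambda_j\circ h$
becomes a smooth map $h_j\colon\Omega_j\to F$ on an open set
$\Omega_j\sub F\times E\times E$. The triple
\[
x_j(\tau):=(\wt\phi_j\circ\zeta|_{K_j},\;\phi_j\circ\eta|_{K_j},\;
\lambda_j\circ\tau|_{K_j})\in\BV(K_j,F\times E\times E)
\]
is a continuous affine function of $\tau\in\Gamma_\eta$. The domain of our map
is given by the conditions $x_j(\tau)\in\BV(K_j,\Omega_j)$, and its $j$th
component is $h_j\circ x_j(\tau)$. So Lemma~\ref{chain} proves the claim.

For $\psi=\id_M$, the claim says that all canonical charts are compatible.
(Taking also $\zeta=\eta$ and a single local addition, we see that the
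topology of $\Gamma_\eta$ does not depend on the choices.) The evaluations
$\ev_t\colon\BV(I,M)\to M$ are smooth, as
$\ev_t(\Phi_\eta(\tau))=\Sigma(\tau(t))$. They separate points, so $\BV(I,M)$
is Hausdorff. For general~$\psi$, the claim says that $\psi_*$ is smooth.
\end{proof}

\begin{numba}\label{group}
Let $G$ be a Banach--Lie group. Fix a diffeomorphism $\kappa$ from an open
$0$-neighborhood $Q\sub\cg$ onto an open subset of~$G$, with $\kappa(0)=e$
and $T_0\kappa=\id_\cg$. In the left trivialization $TG\cong G\times\cg$, the
map $(g,v)\mapsto g\kappa(v)$ on $G\times Q$ is a local addition. Using this
trivialization also in~\ref{model}, we have $\Gamma_\eta\cong\BV(I,\cg)$ and
\begin{equation}\label{group-chart}
\Phi_\eta\colon\BV(I,Q)\to\BV(I,G),\quad\xi\mapsto\eta\cdot(\kappa\circ\xi).
\end{equation}
For the product local addition, the canonical charts of $\BV(I,G\times G)$
are products of canonical charts of $\BV(I,G)$. By
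Proposition~\ref{manifold}, $\BV(I,G)$ is therefore a Lie group under the
pointwise operations. The chart at the constant path~$e$ identifies its Lie
algebra with $\BV(I,\cg)$, and the derivative of the homomorphism $\ev_t$
with $\xi\mapsto\xi(t)$. Hence the Lie bracket is the pointwise one.
\end{numba}

\section{Logarithmic derivatives of {\boldmath$\BV$}-paths}\label{sec-log}
In this section, $G$ and $H$ are Banach--Lie groups with Lie algebras $\cg$
and~$\ch$. Banach spaces are regarded as Lie groups under addition.

\begin{numba}\label{big-D}
For a smooth map $\psi\colon U\to H$ on an open set $U\sub G$ and $g\in U$,
let
\[
D\psi(g):=(T_eR_{\psi(g)})^{-1}\circ T_g\psi\circ T_eR_g\in\cL(\cg,\ch).
\]
This is the partial derivative at $x=e$ of the smooth map
$(x,g)\mapsto\psi(xg)\psi(g)^{-1}$, so $D\psi\colon U\to\cL(\cg,\ch)$ is
smooth. For composable maps, we have
\[
D(\chi\circ\psi)=(D\chi\circ\psi)\,D\psi .
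\]
If $G$ and $H$ are Banach spaces, then $D\psi=\psi'$. For a chart~$\phi$, the
operator $D\phi(g)$ is the one in~(\ref{local}), and it is invertible. For the
multiplication $m\colon G\times G\to G$, the identity
$(xg)(yh)(gh)^{-1}=x\,(gyg^{-1})$ yields
\begin{equation}\label{Dm}
Dm(g,h)(v,w)=v+\Ad(g)w .
\end{equation}
For a path $\eta$ in~$G$, we abbreviate
$\Ad(\eta):=\Ad\circ\,\eta\in C(I,\cL(\cg,\cg))$.
\end{numba}

\begin{la}\label{logder}
For each $\eta\in\BV(I,G)$, there is a unique measure
$\delta\eta:=\mu\in\Mes(I,\cg)$ which satisfies {\rm(\ref{local})} for all
adapted pairs $(K,\phi)$. Moreover:
\begin{itemize}
\item[\rm(a)] If $(\delta\eta)|_K=0$, then $\eta$ is constant on~$K$.
\item[\rm(b)] $\delta(\psi\circ\eta)=(D\psi\circ\eta)\,\delta\eta$ for each
smooth map $\psi$ from an open neighborhood of $\eta(I)$ to~$H$.
\item[\rm(c)] The product rule {\rm(\ref{product})} holds for all
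$\eta,\zeta\in\BV(I,G)$.
\end{itemize}
\end{la}
\begin{proof}
Choose $(K_j,\phi_j)$ as in~\ref{bv-mfd}. Equation~(\ref{local}) forces
\[
\mu=(D\phi_j\circ\eta)^{-1}(\phi_j\circ\eta)'\quad\mbox{on $K_j$,}
\]
where operators are inverted pointwise. This proves uniqueness, and we take it
as the definition of~$\mu$. Let $\chi$ be a smooth map from an open
neighborhood of $\eta(K)$ to a Banach space. On each non-degenerate
$K\cap K_j$, formula~(\ref{chain-eq}) gives
\[
(\chi\circ\eta)'
=\big((\chi\circ\phi_j^{-1})'\circ\phi_j\circ\eta\big)(D\phi_j\circ\eta)\,\mu
=(D\chi\circ\eta)\,\mu .
\]
Hence $(\chi\circ\eta)'=(D\chi\circ\eta)\mu$ on~$K$. The case $\chi=\phi$
is~(\ref{local}).

(a) By (\ref{local}), the function $\eta|_K$ is locally constant.

(b) If $(K,\phi)$ is adapted to $\psi\circ\eta$, take $\chi=\phi\circ\psi$.
We get
\[
(\phi\circ\psi\circ\eta)'=(D\phi\circ\psi\circ\eta)\big((D\psi\circ\eta)\mu\big)
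\quad\mbox{on $K$,}
\]
so $(D\psi\circ\eta)\mu$ has the defining property of $\delta(\psi\circ\eta)$.

(c) By (b) for the two projections, the path $(\eta,\zeta)$ in $G\times G$ has
logarithmic derivative $(\delta\eta,\delta\zeta)$. Now apply (b) to~$m$ and
use~(\ref{Dm}).
\end{proof}

\noindent
If $G$ is a Banach space, the identity chart shows that $\delta\xi=\xi'$.

\section{Proof of vector measure regularity}\label{sec-proof}
Abbreviate $\Mes:=\Mes(I,\cg)$ and let $\kappa\colon Q\to G$ be as
in~\ref{group}. By Lemma~\ref{logder}, a path $\eta\in\BV(I,G)$
solves~(\ref{ivp}) if and only if $\delta\eta=\mu$ and $\eta(0)=e$. We then
call $\eta$ an \emph{evolution} of~$\mu$.

\begin{proof}[\bf Proof of Theorem~\ref{main}]
{\bf Step 1: Uniqueness.}
Let $\eta$ and $\zeta$ be evolutions of~$\mu$, and write $\zeta=\eta\gamma$.
By~(\ref{product}), we have $\mu=\mu+\Ad(\eta)\delta\gamma$, so
$\delta\gamma=0$. Thus $\gamma$ is constant, with value $\gamma(0)=e$.
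\smallskip

{\bf Step 2: Small measures.}
Define a continuous linear map $J\colon\Mes\to\BV(I,\cg)$ by
$(J\mu)(t):=\mu([0,t])$. On the open $0$-neighborhood $J^{-1}(\BV(I,Q))$,
consider the map
\[
\Psi(\mu):=\delta(\kappa\circ J\mu)=(D\kappa\circ J\mu)\,\mu\in\Mes ;
\]
the equality is Lemma~\ref{logder}\,(b). By \ref{omega} and~\ref{multiply},
$\Psi$ is smooth. Since $D\kappa(0)=\id_\cg$, we have
\[
\|\Psi(\mu)-\mu\|\leq\|D\kappa\circ J\mu-\id_\cg\|_\infty\,\|\mu\|=o(\|\mu\|),
\]
so $\Psi(0)=0$ and $\Psi'(0)=\id_\Mes$. By the Inverse Function Theorem,
$\Psi$ has a smooth local inverse on some ball
$B:=\{\mu\in\Mes\colon\|\mu\|<r\}$. Composing it with~$J$, we obtain a smooth
map $\Xi\colon B\to\BV(I,Q)$ such that $\kappa\circ\Xi(\mu)$ is an evolution
of~$\mu$ for each $\mu\in B$.
\smallskip

{\bf Step 3: Existence.}
Let $0<s<1$. Suppose that $\mu,\nu\in\Mes$ are concentrated on $[0,s]$ and
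$[s,1]$ and have evolutions $\eta$ and $\zeta$, respectively. Then $\zeta=e$
on $[0,s]$ by Lemma~\ref{logder}\,(a), whence
\[
\delta(\zeta\eta)=\nu+\Ad(\zeta)\mu=\nu+\mu .
\]
So $\mu+\nu$ has an evolution. Now let $\mu\in\Mes$ be arbitrary. As
$t\mapsto|\mu|([0,t])$ is continuous, there is a subdivision of~$I$ with
$|\mu|(K_j)<r$ for all~$j$. The measures $\mu_j:=\mu(\,\cdot\,\cap K_j)$ lie
in~$B$ and thus have evolutions. By induction, so does
$\mu_1+\cdots+\mu_n=\mu$.
\smallskip

{\bf Step 4: Smoothness.}
Fix $\mu_0\in\Mes$ and put $\eta:=\Evol(\mu_0)$. The map
\[
\alpha\colon\Mes\to\Mes,\quad\mu\mapsto\Ad(\eta^{-1})(\mu-\mu_0)
\]
is continuous and affine, so $\alpha^{-1}(B)$ is an open neighborhood
of~$\mu_0$. For $\mu$ in this neighborhood, (\ref{product}) gives
\[
\delta\big(\eta\cdot(\kappa\circ\Xi(\alpha(\mu)))\big)
=\mu_0+\Ad(\eta)\alpha(\mu)=\mu ,
\]
and the path on the left starts at~$e$. Hence
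$\Evol=\Phi_\eta\circ\Xi\circ\alpha$ on $\alpha^{-1}(B)$, where $\Phi_\eta$
is the inverse chart~(\ref{group-chart}). This composition is smooth.
\end{proof}

\begin{cor}\label{diffeo}
The map $\Mes\times G\to\BV(I,G)$, $(\mu,g)\mapsto\Evol(\mu)g$ is a
$C^\infty$-diffeomorphism with inverse $\eta\mapsto(\delta\eta,\eta(0))$.
\end{cor}
\begin{proof}
By~(\ref{product}), we have $\delta(\eta g)=\delta\eta$ for constant~$g$. So
the maps are mutually inverse, by Theorem~\ref{main}. The inclusion of~$G$ as
the constant paths is smooth, since in the charts~(\ref{group-chart}) it is
the inclusion of~$Q$ into $\BV(I,Q)$. Hence the first map is smooth. The second
is smooth because $\ev_0$ is smooth and
\[
\delta(\Phi_\eta(\xi))=\delta\eta+\Ad(\eta)(D\kappa\circ\xi)\,\xi'
\]
is smooth in~$\xi$, by \ref{omega} and~\ref{multiply}.
\end{proof}

\begin{rem}\label{no-density}
Densities were mentioned only in \ref{measures} and~\ref{multiply}, to check
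that condition~(ii) defines a closed subspace which is preserved by the
operations we use. All statements and proofs therefore remain valid if (ii) is
omitted from the definition of $\Mes(K,E)$ and the spaces of $\BV$-functions
are enlarged accordingly. Thus every Banach--Lie group has a smooth evolution
map on the space of \emph{all} non-atomic $\cg$-valued Borel measures of finite
variation on~$I$. This space can be strictly larger: the
$L^1[0,1]$-valued measure $S\mapsto1_S$ satisfies~(i) but not~(ii).
\end{rem}

\end{document}
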